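\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\qnorm}[1]{\|#1\|_{L^q}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Optimality of a Spectral Method\\ for Permutation Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation synchronization asks for $n$ unknown permutations of $d$ objects, given noisy measurements of a random fraction $p$ of their pairwise ratios. Nguyen and Zhang showed that, under Gaussian noise of variance $\sigma^2$, a spectral method with a clustering-based anchor attains the minimax rate $\exp(-(1-o(1))np/(2\sigma^2))$. We give a short proof of their theorem in its non-asymptotic form, with $d$ allowed to grow. We expand the eigenvectors in powers of the noise matrix and bound one moment of each term by a two-term recursion. The proof needs no block-wise $\ell_\infty$ bound, no leave-one-out eigenvectors, and neither the Davis--Kahan theorem nor the matrix Bernstein inequality. It also weakens the condition $np\gg\log^3 n$ to $np\gg\log n$ and reduces the error term in the exponent.
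\end{abstract}

\section{Introduction}

Permutation synchronization is the problem of recovering $n$ permutations from corrupted measurements of their pairwise ratios. It arises when feature points have to be matched consistently across many images \cite{PKS}. Nguyen and Zhang \cite{NZ} introduced a spectral method for this problem and proved that it is minimax optimal, with the sharp constant in the exponent. This paper gives a much shorter proof of their theorem, under weaker assumptions.

\paragraph{Problem Formulation.}
Let $n\ge2$, let $\Pi_d$ be the set of $d\times d$ permutation matrices, and let $Z_1^*,\dots,Z_n^*\in\Pi_d$ be unknown. The data form a symmetric matrix $X\in\R^{nd\times nd}$ with $d\times d$ blocks $X_{jj}=0$ and
\[
X_{jk}=A_{jk}\bigl(Z_j^*Z_k^{*\top}+\sigma W_{jk}\bigr),\qquad j<k .
\]
Here $\sigma>0$, each $A_{jk}$ is Bernoulli$(p)$, each $W_{jk}$ has standard Gaussian entries, and all these variables are independent. Put $A_{kj}=A_{jk}$, $W_{kj}=W_{jk}^\top$, $A_{jj}=0$ and $W_{jj}=0$. The loss of an estimator $\hat Z$ is
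\[
\ell(\hat Z,Z^*)=\min_{P\in\Pi_d}\frac1n\sum_{j=1}^n\ind\{\hat Z_j\ne Z_j^*P^\top\}.
\]

\paragraph{Spectral Methods.}
Let $U\in\R^{nd\times d}$ consist of the top $d$ eigenvectors of $X$. Its blocks $U_j$ estimate $Z_j^*/\sqrt n$ up to a common rotation. The classical method \cite{PKS} cancels this rotation by rounding $U_jU_1^\top$. The method of \cite{NZ} rounds $U_jM^\top$, where the anchor $M$ is obtained by clustering the rows of $U$. Throughout, $\hat Z$ denotes this second estimator, which is recalled in Section~\ref{sec:algo}.

\paragraph{Statistical Optimality.}
In asymptotic form, the result is the following.

\begin{theorem}\label{thm:intro}
If $np/\sigma^2\to\infty$, $np/\log n\to\infty$ and $d=O(1)$, then
\[
\E\,\ell(\hat Z,Z^*)\le\exp\Bigl(-(1-o(1))\frac{np}{2\sigma^2}\Bigr)+n^{-8}.
\]
\end{theorem}

The exponent matches the minimax lower bound of Gao and Zhang \cite{GZ}. Theorem~1 of \cite{NZ} has the same conclusion under $np/\log^3n\to\infty$, and its authors point out the gap between this condition and the connectivity threshold $\log n$. Theorem~\ref{thm:main} below is the non-asymptotic statement. It implies both Theorem~\ref{thm:intro} and the main theorem of \cite{NZ} (their Theorem~3).

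The proof in \cite{NZ} compares $U$ with leave-one-out eigenvectors and splits each block into five terms. It then makes two passes over these terms, first to obtain an $\ell_\infty$ bound and then to obtain four separate tail bounds. We replace all of this by one series for $U$ and one recursion for the terms of the series (Theorem~\ref{thm:powers}). No result of \cite{NZ} is used. Apart from textbook inequalities, we quote only three standard bounds on norms of random matrices, stated in Section~\ref{sec:prelim}.

\paragraph{Related Literature.}
We know of no proof of the theorem other than the original one. Ling \cite{Ling} and Huroyan and Lerman \cite{HL} study permutation synchronization under uniform corruption, with different estimators.

Several of our ingredients come from earlier work. Expanding eigenvectors in powers of the noise is the ``Neumann trick'' of Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY} and of Eldridge, Belkin and Wang \cite{EBW}. We use the matrix form given by Cape, Tang and Priebe \cite{CTP}. The bounds in those papers lose a power of $\log n$ with each power of the noise, so they do not reach signal-to-noise ratios that diverge arbitrarily slowly. The idea of using a moment whose order is the signal-to-noise ratio is due to Abbe, Fan and Wang \cite{AFW}. Zhang \cite{Zhang} avoids $\ell_\infty$ bounds in block models by another device, a truncated $\ell_2$ norm. Deleting a row and a column to gain independence is the leave-one-out method. It is applied to eigenvectors in \cite{AFWZ} and to iterates in \cite{ZB}, and several rows are deleted at once in \cite{Han}. Proposition~\ref{prop:anchor} is a version of Proposition~1 of \cite{NZ} and starts from the same standard $k$-means comparison. Lemma~\ref{lem:ros} is a form of Rosenthal's inequality \cite{Ros}. Our contribution is the recursion proving Theorem~\ref{thm:powers}, which loses no logarithm, and the observation that the sharp rate follows from it directly.

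\paragraph{Notation.}
We write $\norm{\cdot}$ for the operator norm (the Euclidean norm on vectors), $\fnorm{\cdot}$ and $\inner{\cdot}{\cdot}$ for the Frobenius norm and inner product, and $I=I_d$. For a random matrix or scalar $\xi$, put $\qnorm{\xi}=(\E\norm{\xi}^q)^{1/q}$. If a matrix $Y$ has $nd$ rows, $Y_j$ is its $j$th block of $d$ rows. The letters $c,C,C_0,C_1,\dots$ and $K$ denote positive absolute constants, and $C$ may change from line to line.

\section{The Spectral Algorithm}\label{sec:algo}

The estimator is Algorithm~1 of \cite{NZ}. Ties may be broken arbitrarily.
\begin{enumerate}
\item Let the columns of $U\in\R^{nd\times d}$ be orthonormal eigenvectors for the $d$ largest eigenvalues of $X$.
\item Let $v_1,\dots,v_{nd}$ be the rows of $U$. Choose centers $\hat\mu_1,\dots,\hat\mu_d$ and labels $\hat z\in[d]^{nd}$ that minimize $\sum_i\norm{v_i-\hat\mu_{\hat z_i}}^2$. Let $M\in\R^{d\times d}$ have rows $\sqrt n\,\hat\mu_1,\dots,\sqrt n\,\hat\mu_d$.
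\item For each $j$, let $\hat Z_j$ maximize $\inner{P}{U_jM^\top}$ over $P\in\Pi_d$.
\end{enumerate}

\subsection{Intuition}
Suppose that every $Z_j^*$ is the identity. Let $Z^*\in\R^{nd\times d}$ stack these matrices and let $N=(X-\E X)/(np)$. Up to a global permutation, the matrix rounded in Step~3 behaves like
\[
\sqrt n\,U_jM^\top\approx I+(NZ^*)_j+(N^2Z^*)_j+\cdots .
\]
The linear term is essentially a Gaussian matrix with entries of variance $\sigma^2/(np)$. It makes a transposition beat the identity with probability about $e^{-np/(2\sigma^2)}$. So it is enough to show, for one fixed $j$, that the higher terms are small outside an event of probability $e^{-np/\sigma^2}+n^{-10}$. By Markov's inequality, this takes only a bound on one moment of each term.

\section{Theoretical Guarantees}

We may assume that $Z_j^*=I$ for all $j$. Indeed, replacing $X_{jk}$ by $Z_j^{*\top}X_{jk}Z_k^*$ gives the model with this truth. It replaces $U_j$ by $Z_j^{*\top}U_j$, which only permutes the rows of $U$. Hence $M$ is unchanged, $\hat Z_j$ becomes $Z_j^{*\top}\hat Z_j$, and the loss is the same. Define
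\[
m=np,\qquad
\delta=\frac{\sqrt d+\sigma d+\sqrt{\log n}}{\sqrt m},\qquad
\epsilon=\frac{C_0(1+\sigma\sqrt d)}{\sqrt m},\qquad
q=\min\Bigl\{\frac m{\sigma^2},\,10\log n\Bigr\},
\]
where $C_0$ is the constant of Lemma~\ref{lem:event}. \emph{From now on we assume that $\delta\le c$ for a sufficiently small absolute constant $c$.} Then
\begin{equation}\label{eq:params}
n\ge m\ge\delta^{-2},\qquad m\ge\log n,\qquad \frac m{\sigma^2}\ge\frac{d^2}{\delta^2},\qquad q\ge4,\qquad \sqrt d\,\epsilon\le C_0\delta\le\frac1{10}.
\end{equation}
The normalized noise matrix $N=(X-\E X)/m$ has blocks $N_{jj}=0$ and
\begin{equation}\label{eq:N}
N_{ji}=\frac1m\bigl((A_{ji}-p)I+\sigma A_{ji}W_{ji}\bigr),\qquad i\ne j .
\end{equation}
Lemma~\ref{lem:event} shows that $\norm N\le\epsilon$ with high probability.

Put $U^*=Z^*/\sqrt n$ and $H=U^\top U^*$. Since $(X+pI_{nd})/m=U^*U^{*\top}+N$, we have
\begin{equation}\label{eq:eig}
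U\Lambda=U^*H^\top+NU,
\end{equation}
where $\Lambda$ is the diagonal matrix of the $d$ largest eigenvalues of $U^*U^{*\top}+N$.

\subsection{Accuracy of the Anchor}

The first statement is deterministic.

\begin{proposition}\label{prop:anchor}
If $\norm N\le\epsilon$, then there is $\hat P\in\Pi_d$ such that
\[
\norm{\Lambda-I}\le\epsilon,\qquad \norm{H^\top H-I}\le4\epsilon^2,\qquad \fnorm{M^\top\hat P-H}\le4\sqrt d\,\epsilon .
\]
\end{proposition}

\subsection{Statistical Optimality}

The key estimate says that, after the first, each power of $N$ gains a factor $O(\delta)$ in every block.

\begin{theorem}\label{thm:powers}
There is an absolute constant $K$ such that for all $j\in[n]$ and $k\ge1$,
\[
\bigl\|\ind\{\norm N\le\epsilon\}\,(N^kZ^*)_j\bigr\|_{L^q}\le K^k\delta^{k-1}.
\]
\end{theorem}

The main result follows from it.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, whenever $\delta=(\sqrt d+\sigma d+\sqrt{\log n})/\sqrt{np}\le c$, we have for every $Z^*\in\Pi_d^n$
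\[
\E\,\ell(\hat Z,Z^*)\le\exp\Bigl(-(1-C\delta)\frac{np}{2\sigma^2}\Bigr)+n^{-8}.
\]
\end{theorem}

Theorem~\ref{thm:intro} is the special case $\delta\to0$. Theorem~3 of \cite{NZ} assumes that $np/(d^2\log n)$, $np/(\sigma^2d^3)$ and $np/\log^3n$ exceed large constants. It gives the same bound with $\delta$ replaced by
\[
\rho=\Bigl(\frac{\sigma^2d^3}{np}\Bigr)^{1/4}+\Bigl(\frac{d^2\log n}{np}\Bigr)^{1/4}.
\]
The first two assumptions make $\rho$ small, and $\delta\le3\rho^2$ because $\sqrt d+\sqrt{\log n}\le3d\sqrt{\log n}$. Thus Theorem~\ref{thm:main} implies that theorem, without the third assumption and with $\rho^2$ in place of $\rho$.

\subsection{Block-wise Expansion of $UM^\top$}

Suppose that $\norm N\le\epsilon$. Write \eqref{eq:eig} as $U=U^*H^\top\Lambda^{-1}+NU\Lambda^{-1}$ and iterate. Since $\norm N\norm{\Lambda^{-1}}\le\epsilon/(1-\epsilon)<1$, this gives $U=\sum_{k\ge0}N^kU^*H^\top\Lambda^{-k-1}$. Therefore
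\[
T_j:=\sqrt n\,U_jM^\top\hat P=\sum_{k\ge0}(N^kZ^*)_j\,B_k,\qquad B_k:=H^\top\Lambda^{-k-1}M^\top\hat P .
\]
By Proposition~\ref{prop:anchor} and $\norm H\le1$, we have $\norm{B_k}\le2^{k+1}$ for all $k$. Also $\norm{B_k-I}\le C\delta$ for $k=0,1$: replace $M^\top\hat P$ by $H$, then $\Lambda$ by $I$, then $H^\top H$ by $I$, each at cost $O(\sqrt d\,\epsilon)$. Hence
\begin{equation}\label{eq:expansion}
\norm{T_j-I-(NZ^*)_j}\le\xi_j:=C\delta\bigl(1+\norm{(NZ^*)_j}\bigr)+\sum_{k\ge2}2^{k+1}\norm{(N^kZ^*)_j}.
\end{equation}
The variable $\xi_j$ involves neither the eigenvectors nor the anchor.

\subsection{Approximate Clustering}

Suppose that Step~2 only finds a clustering whose cost is at most $1+\gamma$ times the optimum. Then the right side of \eqref{eq:kmeans} below is multiplied by at most $\sqrt{1+\gamma}$, and this is the only place where optimality of the clustering is used. Consequently Theorem~\ref{thm:main} holds with $\delta$ replaced by $\sqrt{1+\gamma}\,\delta$ in both hypothesis and conclusion. For bounded $\gamma$ this also recovers Theorem~4 of \cite{NZ}.

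\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

We quote the following three facts.
\begin{enumerate}
\item[(F1)] If $np\ge\log n$, then $\norm{A-\E A}\le C\sqrt{np}$ with probability at least $1-n^{-10}$ \cite[Theorem~5.2]{LR}.
\item[(F2)] Let $\Gamma$ be a symmetric $r\times r$ matrix whose entries on and above the diagonal are independent, each being either zero or standard Gaussian, with at most $s$ Gaussian entries in each row. Then $\E\norm\Gamma\le C(\sqrt s+\sqrt{\log r})$ \cite[Theorem~1.1]{BvH}. By Gaussian concentration, $\p(\norm\Gamma>\E\norm\Gamma+t)\le e^{-t^2/4}$ for $t\ge0$.
\item[(F3)] A $d\times d$ matrix $G$ with independent standard Gaussian entries satisfies $\p(\norm G>2\sqrt d+t)\le e^{-t^2/2}$ for $t\ge0$ \cite[Theorem~II.13]{DS}. Hence $\qnorm G\le C(\sqrt d+\sqrt q)$.
\end{enumerate}
Write $\deg_j=\sum_iA_{ji}$.

\begin{lemma}\label{lem:event}
For a large enough absolute constant $C_0$, the event
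\[
\calE=\Bigl\{\norm N\le\epsilon,\ \ \max_j|\deg_j-(n-1)p|\le C_0\delta m\Bigr\}
\]
has probability at least $1-3n^{-10}$.
\end{lemma}

\begin{proof}
We have $\delta m\ge\sqrt{m\log n}$ and $m\ge\log n$. So the degree bound fails with probability at most $n^{-10}$, by the scalar Bernstein inequality and a union bound. By \eqref{eq:N}, $mN=(A-\E A)\otimes I+\sigma\Gamma$, where $\Gamma$ has blocks $A_{ji}W_{ji}$. The first term is bounded by (F1). Given any $A$ that satisfies the degree bound, (F2) applies with $r=nd$, $s=2md$ and $t=\sqrt{40\log n}$. It gives $\norm\Gamma\le C\sqrt{md}$ except with probability $n^{-10}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:anchor}}

Weyl's inequality gives $\norm{\Lambda-I}\le\epsilon$. By \eqref{eq:eig}, the matrix $F=U-U^*H^\top$ equals $U(I-\Lambda)+NU$, so $\norm F\le2\epsilon$. Since $U^{*\top}F=0$, we have $I=U^\top U=HH^\top+F^\top F$. As $H$ is square, $\norm{H^\top H-I}=\norm{HH^\top-I}\le4\epsilon^2$. In particular, distinct columns of $H$ are at distance at least $\sqrt{2(1-4\epsilon^2)}\ge1$.

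Let $\Theta\in\R^{nd\times d}$ have $i$th row $\hat\mu_{\hat z_i}$. The matrix $U^*H^\top$ has only $d$ distinct rows, so it is a competitor in Step~2. Thus $\fnorm{\Theta-U}\le\fnorm F$ and
\begin{equation}\label{eq:kmeans}
\fnorm{\Theta-U^*H^\top}\le2\fnorm F\le4\sqrt d\,\epsilon .
\end{equation}
For $a\in[d]$, let $M^\top e_{\phi(a)}$ be a column of $M^\top$ nearest to $He_a$. Exactly $n$ rows of $U^*H^\top$ equal $(He_a)^\top/\sqrt n$, and every row of $\Theta$ is a row of $M/\sqrt n$. Hence
\[
\sum_{a=1}^d\norm{M^\top e_{\phi(a)}-He_a}^2\le\fnorm{\Theta-U^*H^\top}^2\le16d\epsilon^2<\frac14 .
\]
The columns of $H$ are at distance at least $1$, so $\phi$ is injective. Define $\hat P$ by $\hat Pe_a=e_{\phi(a)}$. \qed

\subsection{Proof of Theorem \ref{thm:powers}}

We need one estimate for a block row of $N$ applied to an independent matrix. It is proved in Section~\ref{sec:helper}.

\begin{lemma}\label{lem:row}
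Let $Y\in\R^{nd\times d}$ be random and independent of $(A_{ji},W_{ji})_{i\ne j}$. Suppose that $\frac1n\sum_i\norm{Y_i}^2\le\tau^2$ almost surely and $\max_i\qnorm{Y_i}\le b$, for constants $\tau,b\ge0$. Then
\[
\qnorm{N_jY}\le C_1(\tau+\delta b).
\]
\end{lemma}

Consider the finite family of random matrices $L$ obtained from $N$ by zeroing the block rows and columns in a non-random set $S\subseteq[n]$. Given $L$ and $j$, let $\tilde L$ be the member of the family obtained by also zeroing block row and column $j$. Put $\chi_L=\ind\{\norm L\le\epsilon\}$. Then $\chi_L\le\chi_{\tilde L}$, because $\norm{\tilde L}\le\norm L$. For $k\ge1$ define
\[
D_k=L^kZ^*-\tilde L^kZ^*,\qquad a_k=\max_{S,\,j}\qnorm{\chi_LD_k}.
\]
The $j$th block of $\tilde L^kZ^*$ is zero, so $(L^kZ^*)_j$ is a block of $D_k$. Therefore
\begin{equation}\label{eq:block}
\qnorm{\chi_L\,(L^kZ^*)_j}\le a_k\qquad\text{for every $L$ in the family and every $j$,}
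\end{equation}
and it suffices to prove that $a_k\le K^k\delta^{k-1}$. Fix $S$ and $j$. We may assume $j\notin S$, since otherwise $D_k=0$.

\emph{First power.} The matrix $L-\tilde L$ consists of the $j$th block row and the $j$th block column of $L$. Hence $\norm{D_1}\le\norm{L_jZ^*}+\norm L$. Here $L_jZ^*=N_jY$ with $Y_i=\ind\{i\notin S\}\,I$. Lemma~\ref{lem:row} with $\tau=b=1$ gives $a_1\le2C_1+\epsilon$.

\emph{Recursion.} For $k\ge1$,
\[
D_{k+1}=LD_k+(L-\tilde L)\tilde L^kZ^* .
\]
The blocks of $\tilde L^kZ^*$ indexed by $S\cup\{j\}$ vanish. So the last term has at most one nonzero block, namely $N_j\tilde L^kZ^*$ in position $j$. It follows that
\[
\chi_L\norm{D_{k+1}}\le\epsilon\,\chi_L\norm{D_k}+\norm{N_jY},\qquad Y:=\chi_{\tilde L}\,\tilde L^kZ^* .
\]
This $Y$ is independent of $(A_{ji},W_{ji})_{i\ne j}$, and $\frac1n\sum_i\norm{Y_i}^2\le\frac1n\fnorm Y^2\le d\epsilon^{2k}$. By \eqref{eq:block} applied to $\tilde L$, we have $\qnorm{Y_i}\le a_k$ for every $i$. Lemma~\ref{lem:row} now yields
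\[
a_{k+1}\le(\epsilon+C_1\delta)\,a_k+C_1\sqrt d\,\epsilon^k .
\]
By \eqref{eq:params}, $\epsilon\le C_0\delta$ and $\sqrt d\,\epsilon^k\le(C_0\delta)^k$. Induction gives $a_k\le K^k\delta^{k-1}$ with $K=C_0+2C_1$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $j$. It is enough to bound $\p(\calE^c)+\p(\calE,\ \hat Z_j\hat P\ne I)$, since the average of this quantity over $j$ bounds the expected loss.

\emph{Step 1: the remainder.} We may assume $4K\delta\le1$. By Theorem~\ref{thm:powers} and the triangle inequality in $L^q$, the variable $\xi_j$ in \eqref{eq:expansion} satisfies
\[
\qnorm{\ind_\calE\,\xi_j}\le C\delta(1+K)+\sum_{k\ge2}2^{k+1}K^k\delta^{k-1}\le C_2\delta .
\]
Markov's inequality gives
\begin{equation}\label{eq:markov}
\p(\calE,\ \xi_j>eC_2\delta)\le e^{-q}\le e^{-m/\sigma^2}+n^{-10}.
\end{equation}
Let $G_j=\sum_iA_{ji}W_{ji}$. By \eqref{eq:N}, $m(NZ^*)_j=(\deg_j-(n-1)p)I+\sigma G_j$. So on the event $\calE\cap\{\xi_j\le eC_2\delta\}$,
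\begin{equation}\label{eq:linear}
\Bigl\|T_j-I-\frac\sigma mG_j\Bigr\|\le C_3\delta .
\end{equation}

\emph{Step 2: rounding.} The permutation $R=\hat Z_j\hat P$ maximizes $\inner R{T_j}$, so $\inner{T_j}{R-I}\ge0$. Suppose that $R\ne I$, so that $R$ moves $h\ge2$ points. Then $\inner I{R-I}=-h$, and $R-I$ has exactly $2h$ nonzero entries, each equal to $\pm1$. No entry of a matrix exceeds its operator norm in absolute value, so \eqref{eq:linear} implies
\begin{equation}\label{eq:gauss}
\frac\sigma m\inner{G_j}{R-I}\ge(1-2C_3\delta)\,h .
\end{equation}
Now fix a non-random $R$ that moves $h$ points, and condition on any $A$ with $\deg_j\le(1+C_0\delta)m$. The left side of \eqref{eq:gauss} is then a centered Gaussian of variance $2h\sigma^2\deg_j/m^2$. Thus \eqref{eq:gauss} has probability at most
\[
\exp\Bigl(-\frac{(1-2C_3\delta)^2}{1+C_0\delta}\cdot\frac{hm}{4\sigma^2}\Bigr)\le e^{-h\beta},\qquad \beta:=(1-C_4\delta)\frac m{4\sigma^2}.
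\]
At most $d^h$ permutations move exactly $h$ points, and $de^{-\beta}\le1/2$ by \eqref{eq:params}. Hence
\begin{equation}\label{eq:union}
\p(\calE,\ \xi_j\le eC_2\delta,\ \hat Z_j\hat P\ne I)\le\sum_{h\ge2}(de^{-\beta})^h\le2d^2e^{-2\beta}.
\end{equation}

\emph{Step 3: conclusion.} Lemma~\ref{lem:event}, \eqref{eq:markov} and \eqref{eq:union} give
\[
\E\,\ell(\hat Z,Z^*)\le4n^{-10}+e^{-m/\sigma^2}+2d^2e^{-2\beta}\le n^{-8}+3d^2e^{-2\beta}.
\]
Finally, $3d^2\le e^{2d^2}\le e^{2\delta m/\sigma^2}$ by \eqref{eq:params}. The theorem follows with $C=C_4+4$. \qed

\subsection{Helper Lemmas}\label{sec:helper}

It remains to prove Lemma~\ref{lem:row}. We use the following form of Rosenthal's inequality, and include the classical argument for it.

\begin{lemma}\label{lem:ros}
Let $\theta_i$ be finitely many independent Bernoulli$(p)$ variables, let $x_i\ge0$, and let $r>1$. Then $V=\sum_i\theta_ix_i$ satisfies
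\[
\norm V_{L^r}\le ep\sum_ix_i+r\Bigl(p\sum_ix_i^r\Bigr)^{1/r}.
\]
\end{lemma}

\begin{proof}
Call the two terms on the right $u$ and $w$. For $a,x\ge0$ we have $(a+x)^{r-1}\le ea^{r-1}+(rx)^{r-1}$, as one sees by treating $a\ge(r-1)x$ and $a<(r-1)x$ separately. With $V_i=V-\theta_ix_i\le V$, independence gives
\[
\E V^r=\sum_ipx_i\,\E(V_i+x_i)^{r-1}\le u\,\E V^{r-1}+w^r .
\]
So $t=\norm V_{L^r}$ satisfies $t^r\le ut^{r-1}+w^r$. If $t>w$, dividing by $t^{r-1}$ gives $t\le u+w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:row}]
Put $\eta^2=q\,m^{2/q-1}$. We first check that $\eta\le9\delta$. If $q\ge\log m$, then $\eta^2\le e^2q/m\le10e^2\delta^2$. If $q<\log m$, then $q=m/\sigma^2$, because $m\le n$. Since $q\ge4$, in this case $\eta^2\le qm^{-1/2}\le qe^{-q/2}\le8/q\le8\delta^2$. In particular $\eta\le1$.

Condition on $Y$, and set $y_i=\norm{Y_i}$ and $\nu=(\frac1n\sum_iy_i^q)^{1/q}$. Note that $\frac1n\sum_iy_i\le\tau$. Lemma~\ref{lem:ros}, with $(x_i,r)=(y_i,q)$ and with $(x_i,r)=(y_i^2,q/2)$, gives
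\begin{equation}\label{eq:two}
\Bigl\|\frac1m\sum_iA_{ji}y_i\Bigr\|_{L^q}\le e\tau+\eta^2\nu,\qquad
\Bigl\|\frac1m\sum_iA_{ji}y_i^2\Bigr\|_{L^{q/2}}\le e\tau^2+\eta^2\nu^2 .
\end{equation}
By \eqref{eq:N},
\[
\norm{N_jY}\le\tau+\frac1m\sum_iA_{ji}y_i+\frac\sigma m\Bigl\|\sum_iA_{ji}W_{ji}Y_i\Bigr\| .
\]
The second term is controlled by \eqref{eq:two}. Given $A$, the matrix in the third term has the law of $G\Sigma^{1/2}$, where $G$ is as in (F3) and $\Sigma=\sum_iA_{ji}Y_i^\top Y_i$. We have $\norm\Sigma\le\sum_iA_{ji}y_i^2$ and $\sigma(\sqrt d+\sqrt q)\le2\sqrt m$. So the third term has $L^q$ norm at most
\[
\frac{\sigma}{\sqrt m}\,\qnorm G\,\Bigl\|\frac1m\sum_iA_{ji}y_i^2\Bigr\|_{L^{q/2}}^{1/2}\le C(\tau+\eta\nu).
\]
Thus, conditionally on $Y$, the $L^q$ norm of $N_jY$ is at most $C(\tau+\delta\nu)$. Now take the $L^q$ norm over $Y$ and use $\E\nu^q\le b^q$.
\end{proof}

\end{document}
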